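\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{inttheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\def\A{\mathscr{A}}
\def\E{\mathscr{E}}
\def\M{\mathscr{M}}
\def\P{\mathscr{P}}
\def\NA{\mathscr{N\!\!A}}
\def\KK{\mathbb{K}}
\def\BB{\mathrm{B}}
\def\bT{\overline{T}}

\title{Higher Koszul duality for algebras with arbitrary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Vallette described the Yoneda $\A_\infty$-algebra of an $N$-Koszul algebra by generators and relations. We prove a version with no homogeneity and no Koszul hypothesis: for every connected graded algebra $T(V)/(R)$, the $\A_\infty$-algebra with generators $V^*$ and relations $R^\bot$ is quasi-isomorphic to the Yoneda $\A_\infty$-algebra. We also extend their explicit Koszul dual, and its presentation, to relations of all weights. Finally, we show that as soon as two weights occur, no change of operad can turn our quasi-isomorphism into an isomorphism in general, even for $2$-$N$-Koszul algebras.
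\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a quadratic Koszul algebra $A=T(V)/(R)$, Priddy \cite{Priddy} showed that the Yoneda algebra $\Ext_A(\KK,\KK)$ is $T(V^*)/(R^\bot)$. Without the Koszul property, this formula gives only the subalgebra generated in degree one \cite{Priddy,Lofwall}. Berger \cite{Berger} extended the Koszul property to relations of a single weight $N>2$, and He and Lu \cite{HL} computed the higher products on the resulting Yoneda algebras. Dotsenko and Vallette \cite[Thm.~4.1]{DV} then found the counterpart of Priddy's formula: the Koszul dual of an $N$-homogeneous algebra is
\begin{equation}\label{eq:DV}
A^!\cong \NA_{2,N}(V^*)/(\mu_2(V^*,V^*),\mu_N(R^\bot)),
\end{equation}
where $\NA_{2,N}$ is a quotient of the operad $\A_\infty$. This is the Yoneda $\A_\infty$-algebra exactly when $A$ is $N$-Koszul. They proposed to extend their theory to relations of several weights, notably $2$ and~$N$.

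\medskip

Several classes of such algebras have been studied: the $\mathcal K_2$ algebras of Cassidy and Shelton \cite{CS}, the $2$-$N$-Koszul algebras of Green and Marcos \cite{GM}, and the multi-Koszul algebras of Herscovich and Rey \cite{HR}. The higher products are known for multi-Koszul algebras \cite{HR,Her} and, by work of Tamaroff \cite{Tam}, for monomial algebras. For $\mathcal K_2$ algebras they can be complicated \cite{CG}. For a general algebra, one knows from Keller \cite{Keller} and Lu, Palmieri, Wu and Zhang \cite{LPWZ} that the Yoneda $\A_\infty$-algebra is generated by $V^*$, and that the products $\mu_n\colon (V^*)^{\otimes n}\to\Ext^2_A(\KK,\KK)$ can be chosen dual to the relations. Thus the relations $\mu(R^\bot)=0$ hold in it.

\medskip

Our main result says that, up to quasi-isomorphism, these are always defining relations. Below, $\A_\infty(V^*)$ is the free $\A_\infty$-algebra, with $\mu_1$ counted among the operations, and the quotient is an ordinary quotient by an ideal.

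\begin{inttheorem}[\ref{thm:main}]
Let $A=T(V)/(R)$ be any locally finite connected graded algebra. Then the $\A_\infty$-algebra
$$\A_\infty(V^*)/(\mu(R^\bot))$$
is quasi-isomorphic to the Yoneda $\A_\infty$-algebra of $A$.
\end{inttheorem}

If the relations are minimal and we also set $\mu_1=0$, we obtain the free product of the Yoneda algebra with a free algebra on generators of degree at least three (Theorem~\ref{thm:free}). This describes the subalgebra generated by $\Ext^1$ and $\Ext^2$ for every algebra, and the whole Yoneda algebra for every $\mathcal K_2$ algebra.

These universal algebras are large, whereas the left-hand side of \eqref{eq:DV} is small and explicit. Our second result keeps that feature. For every algebra generated in weight one, with minimal relations of arbitrary weights, we construct an explicit Koszul dual $A^!$, equal to that of Priddy or of \cite{DV} when there is a single weight.

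\begin{inttheorem}[\ref{thm:high}, \ref{thm:all}, \ref{thm:compare}]
The algebra $A^!$ has a presentation of the form \eqref{eq:DV} over an operad independent of $A$. It is always a quotient of the Yoneda algebra. It is the Yoneda $\A_\infty$-algebra when $A$ is multi-Koszul, and when $A$ is monomial and $2$-$N$-Koszul.
\end{inttheorem}

Formula \eqref{eq:DV} is a special case, and we prove it without Gr\"obner bases. One would like to combine the two results, and to present the Yoneda algebra itself for all algebras, or at least for all $\mathcal K_2$ or all $2$-$N$-Koszul algebras. We prove that this is impossible.

\begin{inttheorem}[\ref{thm:no}]
For all $2\le M<N$ there is a $\mathcal K_2$ algebra with relations of weights $M$ and $N$, which is $2$-$N$-Koszul if $M=2$, and whose Yoneda algebra has no presentation of the form \eqref{eq:DV}, in the sense of Definition~\ref{def:orth}, over any operad, symmetric or not. No such presentation even has the correct bigraded dimensions.
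\end{inttheorem}

\subsection*{Layout}
Section~\ref{sec:rec} fixes the terminology. Section~\ref{sec:main} contains the main theorem and its version without differential. In Section~\ref{sec:small}, we construct and present the algebra $A^!$. The counterexamples are in Section~\ref{sec:no}.

\subsection*{Conventions}
The ground field $\KK$ is arbitrary. Vector spaces carry a degree and a weight, and duals are taken component by component. Upper degrees are cohomological and lower degrees homological. We write $\bT(X)=\bigoplus_{n\ge1}X^{\otimes n}$, and call the elements of $T^{\ge2}(X)$ \emph{decomposable}. In a \emph{presentation} $A=T(V)/(R)$, the space $V$ has degree zero, positive weights and finite-dimensional components, and $R\subset T^{\ge2}(V)$ is a weight graded subspace. Its annihilator in $\bT(V^*)$ is $R^\bot$; note that $V^*\subset R^\bot$. The presentation is \emph{minimal} if $R\cap(IV+VI)=0$, where $I=(R)$. Our $\A_\infty$-algebras have no unit.

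\section{Recollections}\label{sec:rec}

\subsection{Homotopy associative algebras}
An \emph{$\A_\infty$-algebra} is a graded space $E$ with operations $\mu_n\colon E^{\otimes n}\to E$ of degree $2-n$, for $n\ge1$, such that
$$\sum_{r+s+t=n}(-1)^{r+st}\mu_{r+1+t}(\id^{\otimes r}\otimes\mu_s\otimes\id^{\otimes t})=0 .$$
It is \emph{minimal} if $\mu_1=0$. Ideals are stable under all the $\mu_n$, and \emph{strict} morphisms commute with all of them.

Equivalently, put $X=sE$, so that $X^i=E^{i+1}$. The structure is a map $b=\sum b_n\colon\bT(X)\to X$ of degree one with $b\hat b=0$, where $\hat b=\sum\id^{\otimes r}\otimes b_s\otimes\id^{\otimes t}$. The \emph{bar construction} is the dg coalgebra $\BB E=(T(X),\hat b)$. We denote by $\mu\colon\bT(E^1)\to E^2$ the restriction of $b$ to $\bT(X^0)$. On $(E^1)^{\otimes n}$ it equals $\mu_n$, up to a sign depending only on $n$.

\subsection{The Yoneda $\A_\infty$-algebra}
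For a connected weight graded algebra $\Lambda$, the cohomology of the dg algebra $(\BB\bar\Lambda)^*$ is $\Ext_\Lambda(\KK,\KK)$. A \emph{Yoneda $\A_\infty$-algebra} of $\Lambda$ is a minimal $\A_\infty$-algebra quasi-isomorphic to the augmentation ideal of $(\BB\bar\Lambda)^*$.

Call an $\A_\infty$-algebra \emph{positive} if it lives in positive degrees and weights and has finite-dimensional components. The following lemma is standard; see \cite[Ch.~1]{LH} and \cite[Ch.~2 and~11]{LV}.

\begin{lemma}\label{lem:rec}
A strict morphism of positive $\A_\infty$-algebras is a quasi-isomorphism if and only if its bar construction is. If $E$ is positive and $(\BB E)^*\to\Lambda$ is a quasi-isomorphism of weight graded dg algebras, then $E$ is quasi-isomorphic to the augmentation ideal of $(\BB\bar\Lambda)^*$.
\end{lemma}

\begin{proof}
The bar construction and the cobar construction $\Omega$ preserve quasi-isomorphisms here, because the filtration by tensor length is finite in each weight. Both claims follow from the natural $\A_\infty$-quasi-isomorphism from $E$ to the augmentation ideal of $\Omega\BB E$, and from $\Omega(\Lambda^*)=(\BB\bar\Lambda)^*$.
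\end{proof}

A minimal presentation extends, by killing homology one degree at a time, to a \emph{minimal model} of $A$. This is a quasi-isomorphism $(T(C),d)\to A$ with $dC$ decomposable, $C_0=V$ and $d\colon C_1\cong R$. By the lemma, $s^{-1}C^*$ is a Yoneda $\A_\infty$-algebra, and $\mu(R^\bot)=0$ holds in it.

\subsection{Koszul-like algebras}\label{sub:classes}
Let $V$ have weight one, and let $R=\bigoplus_{N\ge2} R_N$ be minimal. Write $R_N^\bot$ for the annihilator of $R_N$ in $(V^*)^{\otimes N}$, and put
$$D_N=T(V^*)/(R_N^\bot),\qquad \delta_N(2k)=kN,\qquad\delta_N(2k+1)=kN+1.$$
The algebra $A$ is $\mathcal K_2$ if $\Ext_A(\KK,\KK)$ is generated in degrees $1$ and $2$ as an associative algebra. For $R=R_N$, it is \emph{$N$-Koszul} if $\Ext^i_A(\KK,\KK)$ has weight $\delta_N(i)$ for all $i$; in that setting this is equivalent to being $\mathcal K_2$ \cite[Thm.~4.1]{GMMZ}. For $R=R_2\oplus R_N$, it is \emph{$2$-$N$-Koszul} if $\Ext^i_A(\KK,\KK)$ has weights at most $\delta_N(i)$ and $\Ext_A(\KK,\KK)$ is finitely generated. We use two known facts.
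\begin{itemize}
\item If $R$ is spanned by words and $A$ is $2$-$N$-Koszul, then $T(V)/(R_N)$ is $N$-Koszul \cite[Section~4]{GM}.
\item If $A$ is \emph{multi-Koszul} with space of relations $R$, then $\Ext^i_A(\KK,\KK)\cong\bigoplus_{N\ge2}(D_N)_{\delta_N(i)}$ as weight graded spaces for $i\ge2$. This is read off from the minimal resolution which defines that class \cite[Section~3]{HR}.
\end{itemize}

\section{Generators and relations without the Koszul hypothesis}\label{sec:main}

\begin{definition}
For a presentation $A=T(V)/(R)$, place $V^*$ in degree one and put
$$\E=\A_\infty(V^*)/(\mu(R^\bot)),\qquad \M=\E/(\im\mu_1).$$
\end{definition}

Thus $\M$ has the same generators and relations as $\E$, in the category of minimal $\A_\infty$-algebras. Both are strictly functorial in $(V,R)$.

\begin{lemma}\label{lem:key}
For $X=s\E$, we have $X^{<0}=0$ and $X^0=V^*$, and $b$ induces isomorphisms
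\begin{equation}\label{eq:rec}
\bT(X)^0/R^\bot\cong X^1,\qquad \bT(X)^i/\hat b\big(\bT(X)^{i-1}\big)\cong X^{i+1}\quad(i\ge1).
\end{equation}
The same holds for $X=s\M$, with $X^i$ added to the second denominator. In particular, $\E$ and $\M$ are positive.
\end{lemma}

\begin{proof}
Use \eqref{eq:rec} to define a graded space $X$ recursively, and let $b$ consist of the quotient maps. This makes sense, since $\bT(X)^i$ involves only $X^0,\dots,X^i$, and $\hat b$ on $\bT(X)^{i-1}$ involves $b$ only in degrees below $i$. By construction $b\hat b=0$ and $b(R^\bot)=0$. The components of $X$ are finite-dimensional by induction.

We check the universal property. Let $(X',b')$ be the suspension of an $\A_\infty$-algebra, and let $f\colon V^*\to X'^0$ satisfy $b'\bT(f)(R^\bot)=0$. A strict morphism extending $f$ must satisfy $fb=b'\bT(f)$. Suppose that $f$ is defined on $X^{\le i}$ and that this equation holds on $\bT(X)^{<i}$. The equation on $\bT(X)^i$ then has at most one solution $f|_{X^{i+1}}$, and it has one if $b'\bT(f)$ kills the denominator in \eqref{eq:rec}. For $i=0$ this is the assumption. For $i\ge1$ we have $b'\bT(f)\hat b=b'\hat b'\bT(f)=0$ on $\bT(X)^{i-1}$.

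For $\M$, the larger denominator forces $b_1=0$, and it is killed by $b'\bT(f)$ whenever $b'_1=0$.
\end{proof}

Let $E$ be a positive $\A_\infty$-algebra with $E^1=V^*$ and $\mu(R^\bot)=0$. Then $(\BB E)^*=(T(C),d)$, where $C=(sE)^*$, $C_0=V$ and $dC_1\subset R$. So there is a morphism of dg algebras $(\BB E)^*\to A$, as well as a strict morphism $\E\to E$.

\begin{theorem}\label{thm:main}
For every presentation $A=T(V)/(R)$, the map $(\BB\E)^*\to A$ is a quasi-isomorphism. Hence $\E$ is quasi-isomorphic to the Yoneda $\A_\infty$-algebra of $A$, and
$$H\big(\A_\infty(V^*)/(\mu(R^\bot))\big)\cong\Ext^{>0}_A(\KK,\KK).$$
If the presentation is minimal, there is a strict surjective quasi-isomorphism from $\E$ onto a Yoneda $\A_\infty$-algebra of $A$.
\end{theorem}

\begin{proof}
Let $\xi$ be a cocycle of $\BB\E$ of degree $i\ge1$. The component of tensor length one of $\hat b\xi$ is $b\xi$, so $b\xi=0$. By Lemma~\ref{lem:key}, $\xi$ is a coboundary. Thus $(\BB\E)^*=T(C)$ has homology only in degree zero. The dual of the first isomorphism in \eqref{eq:rec} is $d\colon C_1\cong R$, so this homology is $T(V)/(R)$. Now apply Lemma~\ref{lem:rec}.

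For $E$ as above, the map $(\BB E)^*\to A$ factors through $(\BB\E)^*$. Lemma~\ref{lem:rec} therefore gives
\begin{equation}\label{eq:crit}
\E\to E\ \text{ is a quasi-isomorphism}\iff(\BB E)^*\to A\ \text{ is a quasi-isomorphism}.
\end{equation}
For the last claim, take $E$ dual to a minimal model extending $(V,R)$. A quasi-isomorphism to a complex with zero differential is surjective.
\end{proof}

\begin{remark}
The dual of \eqref{eq:rec} says that $d$ maps $C_{i+1}$ isomorphically onto the space of all $i$-cycles of $T(C)$. Killing all cycles is the classical functorial form of Tate's process \cite{Tate}, as in Quillen's small object argument \cite{Quillen}. The point of Lemma~\ref{lem:key} is that the generators so obtained are dual to the algebra presented by $(V^*,R^\bot)$.
\end{remark}

\begin{remark}
The weight grading can be dropped. Let $V$ be finite-dimensional, and let $R$ be a space of noncommutative power series in $V$ without constant or linear terms. Formula \eqref{eq:rec} and its proof are unchanged. So the cohomology of $\BB\E$ is the coalgebra $D\subset T(V^*)$ annihilating the ideal $(R)$, in degree zero. The map $\Omega D\to\Omega\BB\E$ is a quasi-isomorphism, since tensor length is bounded in each degree. Hence $\E$ computes the continuous cohomology, in positive degrees, of the complete local algebra $\KK\langle\!\langle V\rangle\!\rangle/\overline{(R)}$.
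\end{remark}

We now determine what is lost by setting $\mu_1=0$. The symbol $*$ denotes the free product of algebras.

\begin{theorem}\label{thm:free}
For every minimal presentation $A=T(V)/(R)$, there is an isomorphism of bigraded associative algebras
$$\KK\oplus\M\cong\Ext_A(\KK,\KK)*T(W),$$
where $W$ is concentrated in degrees at least $3$.
\end{theorem}

\begin{proof}
Put $Q=(\BB\M)^*=T(C)$. By Lemma~\ref{lem:key}, $d$ maps $C_1$ isomorphically onto $R$, and $C_{i+1}$ isomorphically onto the space of decomposable $i$-cycles for $i\ge1$. So $H_0(Q)=A$, and in positive degrees the boundaries are exactly the decomposable cycles. Taking the linear part of a cycle therefore embeds $K=H_{>0}(Q)$ into $C$. Choose a bigraded retraction $\rho\colon C\to K$.

Make $A\oplus K$ an algebra by setting $\bar AK=K\bar A=KK=0$. Map $Q$ to it by the projection onto $A$ and by $\rho$ applied to the linear part. Products of elements of $\bar Q$ have no linear part, and neither do boundaries, so this is a morphism of dg algebras. It is a quasi-isomorphism by construction. By Lemma~\ref{lem:rec}, $\KK\oplus\M$ is the cohomology algebra of
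$$\big(\BB(\bar A\oplus K)\big)^*=(\BB\bar A)^**T(W),\qquad W=s^{-1}K^*,\quad dW=0 .$$
The K\"unneth formula identifies this cohomology with $\Ext_A(\KK,\KK)*T(W)$.

It remains to see that $K_1=0$. If $y\in C_1$ is the linear part of a $1$-cycle, then $dy\in R\cap(IV+VI)=0$, so $y=0$. Thus every $1$-cycle is decomposable.
\end{proof}

The last paragraph applies equally to $(\BB\E)^*$. It shows that, for a minimal presentation, $\mu_1$ vanishes on $\E^2$ as well as on $\E^1$.

\begin{corollary}
For every minimal presentation, the associative subalgebra of $\Ext_A^{>0}(\KK,\KK)$ generated in degrees $1$ and $2$ is isomorphic to the associative subalgebra of $\M$ generated by $V^*$ and the spaces $\mu_n(V^*,\dots,V^*)$. If $A$ is $\mathcal K_2$, the latter is isomorphic to $\Ext_A^{>0}(\KK,\KK)$.
\end{corollary}

\begin{proof}
The free factor in Theorem~\ref{thm:free} contributes nothing in degrees $1$ and $2$.
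\end{proof}

\section{A Koszul dual for relations of several weights}\label{sec:small}

From now on, $V$ has weight one and $R=\bigoplus_{n\ge2}R_n$ is minimal. For $m<n$ and $i+j=n-m$, minimality gives $R_n\cap(V^{\otimes i}\otimes R_m\otimes V^{\otimes j})=0$. Dually,
\begin{equation}\label{eq:span}
R_n^\bot+(V^*)^{\otimes i}\otimes R_m^\bot\otimes(V^*)^{\otimes j}=(V^*)^{\otimes n}.
\end{equation}

\subsection{Relations of weight at least three}

\begin{definition}
An \emph{$\NA$-algebra} is a minimal $\A_\infty$-algebra in which $\mu_m\circ_i\mu_n=0$ for all $m,n\ge3$ and all $i$.
\end{definition}

Given this vanishing, the $\A_\infty$-identities say that the product $aa'=\mu_2(a,a')$ is associative and that, for $n\ge3$,
\begin{multline}\label{eq:coc}
(-1)^n\mu_n(a_0,\dots,a_{n-1})\,a_n-(-1)^{n|a_0|}a_0\,\mu_n(a_1,\dots,a_n)\\
+\sum_{r=0}^{n-1}(-1)^r\mu_n(a_0,\dots,a_ra_{r+1},\dots,a_n)=0 .
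\end{multline}
The $\NA_{2,N}$-algebras of \cite{DV} are the $\NA$-algebras with $\mu_n=0$ for $n\ne2,N$. Put
$$A^!_{\ge3}=V^*\oplus\bigoplus_{N\ge3}\ \bigoplus_{i\ge2}\ (D_N)_{\delta_N(i)},$$
with $V^*$ in degree one and the other summands in degree $i$. Regard $V^*$ as a part of every $D_N$. Let $\mu_2$ be the product of $D_N$ when both arguments lie in $D_N$ and at least one has even degree. Let $\mu_N$ be the product of $D_N$ when all arguments lie in $D_N$ and have odd degree. All other values are zero.

This is an $\NA$-algebra. Indeed, the part coming from one $D_N$ is the $\NA_{2,N}$-algebra of \cite{HL} and \cite[Cor.~3.1]{DV}. Every term of the remaining identities vanishes, since it involves either arguments of degree at least two from different $D_N$, or one such argument from $D_N$ together with an operation $\mu_M$, $M\ne2,N$.

\begin{theorem}\label{thm:high}
There is an isomorphism of $\NA$-algebras
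$$A^!_{\ge3}\cong\NA(V^*)/(\mu_2(V^*,V^*),\ \mu_n(R_n^\bot):n\ge3).$$
\end{theorem}

\begin{proof}
Call the right-hand side $P$, and let $U$ be the image of $V^*$ in it. The relations hold in $A^!_{\ge3}$, which gives a morphism $P\to A^!_{\ge3}$. Let $z_1\colon V^*\to P$ be the canonical map, and for $n\ge3$ let $z_n\colon(V^*)^{\otimes n}\to P$ be given by $\mu_n$. We write $z_mz_n$ for the map $w\otimes w'\mapsto z_m(w)z_n(w')$, and likewise for longer products. We have $z_1z_1=0$, so \eqref{eq:coc} on generators reads
\begin{equation}\label{eq:comm}
z_1z_n=z_nz_1 .
\end{equation}

Let $g$ be an element of even degree in $\sum_{m\ge3}\im\mu_m$. Every $\mu_n$ with $n\ge3$ vanishes when $g$ is one of its arguments. Insert $g$ into a list $o_1,\dots,o_n$ of elements of odd degree and apply \eqref{eq:coc}. Only two terms remain, and we obtain
\begin{equation}\label{eq:slide}
\begin{gathered}
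g\,\mu_n(o_1,\dots,o_n)=\mu_n(go_1,\dots,o_n),\qquad \mu_n(o_1,\dots,o_ng)=\mu_n(o_1,\dots,o_n)\,g,\\
\mu_n(\dots,o_ig,o_{i+1},\dots)=\mu_n(\dots,o_i,go_{i+1},\dots).
\end{gathered}
\end{equation}
Let $G$ be the span of the nonempty products of values of the $z_n$, $n\ge3$. By the first rule and induction on the number of factors, $G\subset\sum_{m\ge3}\im\mu_m$. So \eqref{eq:slide} applies to all $g\in G$. By \eqref{eq:comm}, $GU=UG$, and hence $U+G+GU$ is closed under products. It is also closed under each $\mu_n$ with $n\ge3$: an argument in $G$ gives zero, and factors from $G$ can be moved out by \eqref{eq:slide}. Therefore $P=U+G+GU$.

Now let $m,n\ge3$ and $u_1,\dots,u_{m+n}\in U$. For $1\le j\le m$, put
$$T_j=\mu_m\big(u_1,\dots,u_{j-1},\ u_j\,\mu_n(u_{j+1},\dots,u_{j+n}),\ u_{j+n+1},\dots,u_{m+n}\big).$$
Rules \eqref{eq:comm} and \eqref{eq:slide} give $z_mz_n=T_m=\dots=T_1=z_nz_m$. In these expressions, $\mu_n$ is applied in turn to every set of $n$ consecutive letters. So $z_mz_n$ kills the component of weight $m+n$ of the ideal $(R_n^\bot)$, and by symmetry that of $(R_m^\bot)$. If $m\ne n$, then \eqref{eq:span} gives $z_mz_n=0$.

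Thus $P$ is spanned by the images of $z_1$, $z_N^k$ and $z_N^kz_1$, for $N\ge3$ and $k\ge1$. In such a product, any $N$ consecutive letters lie within at most two adjacent factors. The previous paragraph and \eqref{eq:comm} then show that $z_N^k$ and $z_N^kz_1$ factor through $D_N$. We obtain a linear surjection $A^!_{\ge3}\to P$. Its composite with $P\to A^!_{\ge3}$ is the identity, so both maps are bijective.
\end{proof}

If $R=R_N$ with $N\ge3$, then $A^!_{\ge3}$ is already an $\NA_{2,N}$-algebra. Imposing $\mu_n=0$ for $n\neq2,N$ changes nothing, and we recover \eqref{eq:DV}. Moving an operation between the slots of another one is also the idea behind the last step of the proof in \cite{DV}.

\subsection{Adjoining quadratic relations}
To allow quadratic relations, we split the binary product into two parts. We work on suspensions, where the signs are simpler.

\begin{definition}
The non-symmetric operad $\NA^+$ is generated by $n$-ary operations $\beta_n$, $n\ge2$, and a binary operation $\alpha$, all of degree one, and by a unary operation $e$ of degree zero. The relations are:
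\begin{enumerate}
\item[(i)] $\beta=\sum\beta_n$ satisfies $\beta\hat\beta=0$;
\item[(ii)] $\alpha\circ_1\alpha=-\alpha\circ_2\alpha$, \ $\beta_n\circ_1\alpha=-\alpha\circ_2\beta_n$, \ $\beta_n\circ_n\alpha=-\alpha\circ_1\beta_n$, \ and $\beta_n\circ_i\alpha=0$ for $1<i<n$;
\item[(iii)] $e\alpha=0$, \ $e\beta_n=\beta_n(e,\dots,e)$, \ and $e(\beta_m\circ_i\beta_n)=0$ for $m,n\ge3$.
\end{enumerate}
\end{definition}

Adding up (i) and (ii) shows that $b=\alpha+\beta$ is a minimal $\A_\infty$-structure.

Let $Y=sA^!_{\ge3}$, with operations $\beta_n$, and let $\theta$ be a symbol of degree one and weight zero. Put
$$\widetilde Y=Y\oplus Y\theta Y\oplus Y\theta Y\theta Y\oplus\cdots,$$
where juxtaposition is the tensor product. Let $e$ be the projection onto $Y$, and set
$$\alpha(a,a')=(-1)^{|a|}a\theta a',\qquad\beta_n(xy_1,y_2,\dots,y_{n-1},y_nx')=(-1)^{|x|}x\,\beta_n(y_1,\dots,y_n)\,x'.$$
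Here $y_i\in Y$, the word $x$ is empty or ends with $\theta$, and $x'$ is empty or begins with $\theta$. We let $\beta_n$ be zero if an \emph{inner} argument, that is, one other than the first and the last, contains $\theta$.

\begin{lemma}
These operations make $\widetilde Y$ an $\NA^+$-algebra.
\end{lemma}

\begin{proof}
Both $\alpha$ and $\beta_n$ act on the concatenation of their arguments as operators of degree one applied at one place, with the Koszul sign. The first inserts $\theta$, and the second contracts $n$ consecutive factors $Y$. Such operators anticommute when applied at disjoint places. This gives the first three identities of (ii). The fourth holds by definition, and (iii) holds because $A^!_{\ge3}$ is an $\NA$-algebra.

Evaluate (i) on $a_1,\dots,a_k$. If no inner argument contains $\theta$, it reduces to the same identity in $Y$. Suppose that an inner argument $a_j$ contains $\theta$. The only terms which can be nonzero are then $\beta_{k+1-j}\circ_1\beta_j$ and $\beta_j\circ_j\beta_{k+1-j}$. Both vanish if another inner argument contains $\theta$. Otherwise they perform the same two disjoint contractions in opposite orders, and so they cancel.
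\end{proof}

The summands of $Y$ decompose $\widetilde Y$ into summands, each a quotient of a tensor power of $V^*$. On given summands, each of $\alpha$ and $\beta_n$ is zero or is induced by concatenation, up to sign. Neither removes a $\theta$. Hence the images of the tensors which have $R_2^\bot$ on the two letters adjacent to some $\theta$ span an ideal.

\begin{definition}
The \emph{Koszul dual} $A^!$ is the desuspension of the quotient of $\widetilde Y$ by this ideal, with the $\A_\infty$-structure $\alpha+\beta$.
\end{definition}

If $R_2=0$, then $A^!=A^!_{\ge3}$. If $R=R_2$, then $Y=V^*$ and $A^!$ is the augmentation ideal of $T(V^*)/(R_2^\bot)$.

\begin{theorem}\label{thm:all}
With $V^*$ in degree zero, there is an isomorphism of $\NA^+$-algebras
$$sA^!\cong\NA^+(V^*)/\big((e-\id)(V^*),\ \beta_2(V^*,V^*),\ \alpha(R_2^\bot),\ \beta_n(R_n^\bot):n\ge3\big).$$
\end{theorem}

\begin{proof}
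Call the right-hand side $P$. The relations hold in $sA^!$, which gives a morphism $P\to sA^!$. Let $P'\subset P$ be generated by $V^*$ under the $\beta_n$ alone. By (iii), $e$ is the identity on $P'$, and therefore $P'$ is the suspension of an $\NA$-algebra. Theorem~\ref{thm:high} gives a surjection $Y\to P'$. By (ii) and (iii), the span of the iterated $\alpha$-products of elements of $P'$ is closed under all operations. So we get a linear surjection $\widetilde Y\to P$, which replaces each $\theta$ by $\alpha$.

Let $p$ and $p'$ be composites of the $\beta_n$ evaluated on generators. By the second and third identities of (ii), $\alpha(p,p')$ equals, up to sign, a composite in which $\alpha$ is applied directly to the last letter of $p$ and the first letter of $p'$. As $\alpha(R_2^\bot)=0$ and $\alpha$ is associative up to sign, our surjection factors through $sA^!$. The composite $sA^!\to P\to sA^!$ is $\pm\id$ on each summand, so both maps are bijective.
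\end{proof}

\subsection{Comparison with the Yoneda algebra}
The relations $\mu(R^\bot)=0$ hold in $A^!$. By Theorem~\ref{thm:main}, the strict morphism $\E\to A^!$ induces a morphism of associative algebras $\varepsilon\colon\Ext_A^{>0}(\KK,\KK)\to A^!$.

\begin{theorem}\label{thm:compare}
The map $\varepsilon$ is surjective. It is bijective if and only if $(\BB A^!)^*\to A$ is a minimal model, and then $A^!$ is a Yoneda $\A_\infty$-algebra of $A$. This happens in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is multi-Koszul;
\item[(b)] $R$ is spanned by words, and $\varepsilon$ is bijective for $T(V)/(R_{\ge3})$. This includes all monomial $2$-$N$-Koszul algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\E\to A^!$ is onto in degrees $1$ and $2$, where $\mu_1$ vanishes on $\E$. So for surjectivity it suffices to show that $A^!$ is generated in these degrees under $b_2=\alpha+\beta_2$. Every element of higher degree lies in $\im\alpha+\im\beta_2$. We show that both images lie in $\im b_2$.

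Fix two summands, and view $\alpha$ and $\beta_2$ on them as maps defined on a tensor power of $V^*$. If $\beta_2$ is zero there, there is nothing to prove. Otherwise it merges two factors $Y$ into a component of some $D_N$, $N\ge3$, of weight greater than $N$. Choose $N$ consecutive letters of that component which include the two letters at the junction. Then $\beta_2$ kills the tensors with $R_N^\bot$ on these $N$ letters, and $\alpha$ kills the tensors with $R_2^\bot$ at the junction. By \eqref{eq:span}, every tensor is a sum $w=w'+w''$ of these two kinds. So $\alpha(w)=b_2(w')$ and $\beta_2(w)=b_2(w'')$.

The criterion for bijectivity is \eqref{eq:crit}.

(a) The summands of $A^!$ without $\theta$, together with those all of whose factors are $V^*$, give $\bigoplus_{N\ge2}(D_N)_{\delta_N(i)}$ in each degree $i\ge2$. By Section~\ref{sub:classes}, the target of $\varepsilon$ is thus at least as large as its source in each bidegree.

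(b) The complex $\BB A^!$ splits according to the words $w$ in the dual basis of $V^*$. Let $w$ be nonempty, and let $\Theta$ be the set of gaps between letters of $w$ at which a quadratic relation occurs. The component of $w$ is a direct sum over the subsets $S\subset\Theta$ of gaps occupied by $\theta$. Filter it by $|S|$, which leaves the differential $\hat\beta$. The summand of $S$ becomes a shift of the tensor product of the components of $\BB A^!_{\ge3}$ indexed by the pieces into which $S$ cuts $w$.

By hypothesis, the component of a piece is acyclic if the piece contains a relation of weight at least three. Otherwise its cohomology is spanned by the tensor product of its letters. By minimality, no gap of $\Theta$ lies inside a relation of weight at least three. So the first page of the spectral sequence is zero if $w$ contains such a relation. If it does not, the first page is the exterior algebra on $\Theta$, and $\hat\alpha$ acts as multiplication by the sum of the generators. This is acyclic unless $\Theta=\varnothing$. Hence $H(\BB A^!)$ lies in degree zero and has as a basis the words containing no relation, which means that $(\BB A^!)^*\to A$ is a quasi-isomorphism.

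For a monomial $2$-$N$-Koszul algebra, $T(V)/(R_N)$ is $N$-Koszul, hence multi-Koszul, and (a) supplies the hypothesis.
\end{proof}

In particular, (b) covers the algebra $\KK\langle x,y\rangle/(x^2,xy,y^N)$ of \cite[Rem.~3.2]{DV}. Formulas for the higher products in cases (a) and (b) were given in \cite{HR,Her} and \cite{Tam}; what is added here is the presentation.

\section{An obstruction to strict presentations}\label{sec:no}

Let $\P$ be any graded symmetric operad; non-symmetric operads are included by adding free actions of the symmetric groups. We place $V^*$ in degree zero, since any other choice is absorbed by an operadic suspension of $\P$.

\begin{definition}\label{def:orth}
An \emph{orthogonal quotient} for $(V,R)$ is a quotient of a free algebra $\P(V^*)$ by the ideal generated by any family of subspaces
$$\nu\big(R_k^\bot\otimes(V^*)^{\otimes j}\big),\qquad k\ge1,\quad j\ge0,\quad\nu\in\P(k+j)\text{ homogeneous}.$$
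\end{definition}

Since $R_1^\bot=V^*$, the relations $\nu(V^*,\dots,V^*)$ are allowed. So \eqref{eq:DV} and all the presentations of this paper are of this kind. The operad and the family may depend on the algebra.

\begin{theorem}\label{thm:no}
Let $2\le M<N$. There is a finitely presented $\mathcal K_2$ algebra $A$ with relations of weights $M$ and $N$, which is $2$-$N$-Koszul if $M=2$, such that:
\begin{enumerate}
\item the component of weight $N+1$ of $\Ext^3_A(\KK,\KK)$ is one-dimensional;
\item for every minimal presentation $(V,R)$ of $A$ and every orthogonal quotient for $(V,R)$, no bigraded component of weight $N+1$ is one-dimensional.
\end{enumerate}
\end{theorem}

\subsection{The algebras}
Take distinct letters $a$, $z$, $m_i$, $p_i$, $q_i$, and form the words $m=m_1\cdots m_{N-1}$, $p=p_1\cdots p_N$ and $q=q_1\cdots q_N$. Let $A'$ be generated by these letters, with the relations
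$$l=am-q,\qquad r=mz-p,\qquad x=ap_1\cdots p_{M-1},\qquad x'=q_{N-M+2}\cdots q_Nz .$$
Let $V''$ have basis $t_1,\dots,t_{N+2}$, and put $A''=T(V'')/(V''^{\otimes M})$ and $A=A'*A''$.

\begin{lemma}\label{lem:ex}
The algebra $A$ is $\mathcal K_2$, it satisfies \textup{(1)}, and it is $2$-$N$-Koszul if $M=2$.
\end{lemma}

\begin{proof}
Order words degree-lexicographically, with $a$ and $m_1$ greater than all $p_i$ and $q_i$. The leading words of the relations of $A'$ are $am$, $mz$, $x$ and $x'$. Their only overlap is $amz$, and its two reductions $qz$ and $ap$ both reduce to zero. So the relations form a Gr\"obner basis. The chains of Anick's resolution \cite{Anick} are the letters, the four leading words, and $amz$. Chains of different degrees have different weights, so the resolution is minimal. Thus $\Ext^3_{A'}(\KK,\KK)$ is one-dimensional of weight $N+1$, and the higher groups vanish.

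In the minimal model of $A'$, write $[f]$ for the generator which kills the relation $f$. The element
$$[l]z-a[r]-[x]\,p_M\cdots p_N+q_1\cdots q_{N-M+1}\,[x']$$
is a cycle, hence a boundary, and its quadratic part $[l]z-a[r]$ is nonzero. Differentials of decomposable elements have no quadratic part. So the differential of the unique generator of degree two has a nonzero quadratic part. Dually, $\Ext^3_{A'}(\KK,\KK)$ consists of sums of products, and $A'$ is $\mathcal K_2$.

The algebra $A''$ is $M$-Koszul \cite{Berger}. So it is $\mathcal K_2$, its $\Ext^3$ has weight $M+1\le N$, and for $M=2$ its $\Ext^i$ has weight $i$. The free product of minimal models is a minimal model, so $\Ext_A^{>0}(\KK,\KK)$ is the direct product of the corresponding algebras for $A'$ and $A''$. All the claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
Fix any minimal presentation $(V,R)$ of $A$, with $V=A_1$. The space $R_M$ is spanned by the words $x$, $x'$ and the words of length $M$ in the $t_i$; call them the \emph{short relations}. The space $R_N$ has a basis $\tilde l=l+\epsilon$, $\tilde r=r+\epsilon'$, where $\epsilon$ and $\epsilon'$ are combinations of words containing a short relation. Put
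$$n=N+1,\qquad H=V^{\otimes n},\qquad L=R_N\otimes V,\qquad F=R_M\otimes V^{\otimes(n-M)}.$$
The symmetric group $S_n$ acts on $H$ by permuting positions. The space $F$ is spanned by the words which begin with a short relation.

\begin{lemma}\label{lem:inj}
The map $\KK[S_n]\otimes L\to H/F$ is injective.
\end{lemma}

\begin{proof}
The tensors $\tilde rv$ and $v\tilde r$ differ by a fixed permutation. So we must show that if
$$\xi=\sum_v\sigma_v(\tilde lv)+\sum_v\tau_v(v\tilde r)\in F,$$
where $v$ runs over the letters and $\sigma_v,\tau_v\in\KK[S_n]$, then all $\sigma_v$ and $\tau_v$ vanish.

The \emph{content} of a word is its multiset of letters. Call a content \emph{clean} if it does not contain the content of a short relation. Elements of $F$ have no component of clean content, and neither do the terms coming from $\epsilon$ and $\epsilon'$. The other terms of $\xi$ come from the words $amv$, $qv$, $vmz$ and $vp$. Each word in the table below has distinct letters and clean content, and no different word of these four forms has the same content. Taking the component of that content gives the conclusion shown.
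$$
\begin{array}{l|l|l}
\text{word}&\text{condition}&\text{conclusion}\\ \hline
qv&v\notin\{q_1,\dots,q_N,z\}&\sigma_v=0\\
amv&v\in\{q_1,\dots,q_N\}&\sigma_v=0\\
vp&v\notin\{p_1,\dots,p_N,a\}&\tau_v=0\\
vmz&v\in\{p_1,\dots,p_N\}&\tau_v=0\\
amz&&\sigma_z+\tau_a=0
\end{array}
$$
Hence $\xi=\sigma_z(ap-qz+\epsilon z-a\epsilon')$. Since $p$ and $q$ have clean content, no word of $\epsilon z$ or $a\epsilon'$ has the content of $ap$ or of $qz$. So $\sigma_z(ap)$ and $\sigma_z(qz)$ both lie in $F$.

Suppose that a permutation $g$ occurs in $\sigma_z$. The word $g(ap)$ begins with a short relation, hence with $a$, so $g$ fixes the first position. Then $g(qz)$ begins with $q_1$. But no short relation begins with $q_1$. Therefore $\sigma_z=\tau_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
By Lemma~\ref{lem:ex}, only (2) remains. Consider the component of weight $n$ and degree $i$ of an orthogonal quotient. The ideal in this component is again a sum of subspaces $\nu(R_k^\bot\otimes(V^*)^{\otimes(n-k)})$, because further compositions and permutations can be absorbed into $\nu$. So the dual of the component is the space $\Gamma$ of all $c\in\Hom_{S_n}(\P(n)^i,H)$ which satisfy a certain family of conditions, each of the form
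$$c(\nu)=0,\qquad c(\nu)\in L,\qquad\text{or}\qquad c(\nu)\in F.$$
Let $0\ne c\in\Gamma$. Then $\varphi c\in\Gamma$ for every equivariant map $\varphi\colon\im c\to H$ which sends $L\cap\im c$ into $L$ and $F\cap\im c$ into $F$. We use this to find two independent elements of $\Gamma$. Put $H_0=\KK[S_n]\cdot L$.

Suppose first that $\im c\not\subset H_0$. Choose a linear form $\lambda$ on $H$ which vanishes on $H_0$ but not on $\im c$. For $t=t_1\cdots t_n$ and for $t=t_2\cdots t_{n+1}$, put
$$\varphi_t(h)=\sum_{g\in S_n}\lambda(g^{-1}h)\,g(t).$$
This map is equivariant, kills $L$, and takes values in $V''^{\otimes n}\subset F$. So $\varphi_tc\in\Gamma$. It is nonzero, as the words $g(t)$ are distinct. The two choices of $t$ have different contents, so they give independent elements.

Suppose now that $\im c\subset H_0$. By Lemma~\ref{lem:inj}, $H_0\cong\KK[S_n]\otimes L$ and $H_0\cap F=0$. Hence $(\id\otimes f)c\in\Gamma$ for every linear endomorphism $f$ of $L$. Choose a linear form $\lambda$ on $L$ with $(\id\otimes\lambda)c\ne0$. The endomorphisms $f=\lambda(-)\ell$, for $\ell\in L$, embed $L$ into $\Gamma$, and $\dim L\ge2$.

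In both cases $\dim\Gamma\ge2$, which proves (2).
\end{proof}

\begin{corollary}
Let $\Sigma$ be a nonempty set of integers greater than one. The following are equivalent.
\begin{enumerate}
\item Every finitely presented $\mathcal K_2$ algebra whose minimal relations have weights in $\Sigma$ has a minimal presentation for which $s\Ext^{>0}_A(\KK,\KK)$ is an orthogonal quotient.
\item The set $\Sigma$ has exactly one element.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Sigma=\{N\}$, these algebras are $N$-Koszul, and Theorems~\ref{thm:all} and~\ref{thm:compare} apply. Otherwise, apply Theorem~\ref{thm:no} to two elements of $\Sigma$.
\end{proof}

Thus the passage to cohomology in Theorem~\ref{thm:main} cannot be avoided by choosing a better operad.

\end{document}
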